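\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dis}{dis}

\begin{document}

\title[The exact range for symbols in $\alpha$-modulation spaces]
{The exact range of boundedness and Schatten estimates for
pseudo-differential operators and their commutators with symbols in
$\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

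\keywords{$\alpha$-modulation spaces, Besov spaces,
pseudo-differential operators, Schatten classes, commutators}
\subjclass[2020]{42B35, 47B10, 47G30}

\maketitle

\section{Introduction}\label{section1}
By the theorem of Calder\'on-Vaillancourt \cite{CV}, a symbol with bounded
derivatives of all orders defines a bounded operator on $L^2(\R^n)$.
Two lines of work have reduced the required smoothness.
The first, due to Cordes \cite{Cordes}, Coifman-Meyer \cite{CM},
Miyachi \cite{Miyachi} and others, leads to the critical order $n/2$ in each
variable. Sugimoto \cite{Sugimoto} reached this order with the Besov space
$B^{(\infty,\infty),(1,1)}_{(n/2,n/2)}$, and Boulkhemair \cite{Boulkhemair}
obtained estimates with uniformly local $L^2$-norms in place of supremum norms.
The second is that of Sj\"ostrand \cite{Sjostrand}, whose class is the
modulation space $M^{\infty,1}$.
Kobayashi-Sugimoto-Tomita \cite{KST1} joined the two by proving
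\begin{equation}\label{KST}
\|\sigma(X,D)\|_{\calL(L^2)}
\le C\|\sigma\|_{M_{(\alpha n/2,\alpha n/2),(\alpha,\alpha)}^{(\infty,\infty),(1,1)}},
\qquad 0\le\alpha\le1 .
\end{equation}
In \cite{KST2} they defined the whole scale
$M^{(p,p),(q,q)}_{(s_1,s_2),(\alpha,\alpha)}$ and showed that $\sigma(X,D)$
is in the Schatten class $\calI_p$ when $1\le p=q\le2$ and
$s_1=s_2=\alpha n(1/p-1/2)$.

More is known for $\alpha=0$. Gr\"ochenig-Heil \cite{GH} proved that $M^{p,q}$
yields bounded operators exactly when $q\le\min\{2,p'\}$; see also
Cordero-Nicola \cite{CN}. Guo-Chen-Fan-Zhao \cite{GCFZ} reduced boundedness for
weighted modulation spaces to discrete convolution inequalities, and found the
sharp exponents for radial power weights. Toft treated Schatten classes for
quasi-Banach modulation spaces \cite{Toft2} and, in the Weyl calculus, for
isotropic Besov spaces \cite{Toft1}.

In this paper we decide, for every space of the scale and every $0<r\le\infty$,
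whether its operators belong to $\calI_r$, where $\calI_\infty=\calL(L^2)$.
No endpoint is left out, and $\alpha$, $q$ and $s$ may be different in $x$ and
in $\xi$. For $0<p\le r\le\infty$ put $u=\min\{2,r,p'\}$, where $p'$ is the
conjugate exponent ($p'=\infty$ if $p\le1$), and set
\begin{gather*}
s^*(\alpha,q)=\alpha n\Big|\frac1p-\frac12\Big|
+(1-\alpha)n\max\Big\{0,\frac1u-\frac1q\Big\},
\\
q^*(\alpha)=
\begin{cases}
\min\{2,r\} & \text{if $p\le2$},\\
r & \text{if $2<p<\infty$ and $\alpha<1$},\\
2 & \text{if $2<p<\infty$ and $\alpha=1$},\\
1 & \text{if $p=\infty$}.
\end{cases}
\end{gather*}
We call $(\alpha,q,s)$ \emph{admissible} if $s>s^*(\alpha,q)$, or if
$s=s^*(\alpha,q)$ and $q\le q^*(\alpha)$. Our main theorem reads as follows.

\begin{thm}\label{1.1}
Let $0<p,q_1,q_2,r\le\infty$, $0\le\alpha_1,\alpha_2\le1$ and $s_1,s_2\in\R$.
The estimate
\begin{equation}\label{main}
\|\sigma(X,D)\|_{\calI_r}
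\le C\|\sigma\|_{M^{(p,p),(q_1,q_2)}_{(s_1,s_2),(\alpha_1,\alpha_2)}}
\end{equation}
holds for all $\sigma$ in this space if and only if $p\le r$ and both
$(\alpha_1,q_1,s_1)$ and $(\alpha_2,q_2,s_2)$ are admissible.
\end{thm}

The estimate \eqref{KST} is the point $p=r=\infty$, $q_i=1$, $s_i=\alpha n/2$.
For $p\ge2$, interpolation of \eqref{KST} with the Hilbert-Schmidt identity
reaches the critical order $s^*$ only for $q\le p'$.
Theorem \ref{1.1} goes beyond this whenever $2<p<\infty$.
For example, $B^{(p,p),(2,2)}_{(s,s)}$ with $s=n(1/2-1/p)$ yields operators in
$\calI_p$, and for $\alpha<1$ no summability at all is needed for boundedness:
\[
\|\sigma(X,D)\|_{\calL(L^2)}
\le C\|\sigma\|_{M^{(p,p),(\infty,\infty)}_{(s,s),(\alpha,\alpha)}},
\qquad s=\alpha n\Big(\frac12-\frac1p\Big)+\frac{(1-\alpha)n}{p'} .
\]
Both statements fail at $p=\infty$. The case $\alpha_1=\alpha_2=0$, $r=\infty$
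overlaps with \cite{GH,GCFZ}. As in \cite{KST1,KST2}, we consider only the
Kohn-Nirenberg quantization and the same Lebesgue exponent in $x$ and $\xi$.

For $p=\infty$, Theorem \ref{1.1} shows that no index in \eqref{KST} can be
improved. The norm itself can still be weakened. Let $\sigma_{Q,Q'}$ be the
piece of $\sigma$ with spectrum in the product of the cubes $Q$ and $Q'$
(see Section \ref{section2}).

\begin{thm}\label{1.2}
Let $0\le\alpha_1,\alpha_2\le1$. For all $\sigma\in\calS'(\R^{2n})$ we have
\[
\|\sigma(X,D)\|_{\calL(L^2)}
\le C\sum_{Q,Q'}\ \sup_{z\in\R^{2n}}\|\sigma_{Q,Q'}\|_{L^2(z+Q'\times Q)} .
\]
\end{thm}

Bounding each term by $|Q|^{1/2}|Q'|^{1/2}\|\sigma_{Q,Q'}\|_{L^\infty}$ gives
\eqref{KST}. One may also put the uniformly local $L^2$-norm there, as in
\cite{Boulkhemair}. For $\alpha_1=\alpha_2>0$ the class in Theorem \ref{1.2} is
strictly larger than both, and it contains unbounded symbols (see Appendix).

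Our method also settles the problem for commutators with a Lipschitz function
$a$. Extending a result of Marschall \cite{Marschall}, the papers
\cite{KST1,KST2} proved that $[\sigma(X,D),a]$ is bounded (for $p=\infty$,
$q=1$) or of trace class (for $p=q=1$) when the orders of smoothness are
$(\alpha n/2,\alpha n+1)$.

\begin{thm}\label{1.3}
Let the exponents be as in Theorem \ref{1.1}. The estimate
\[
\|[\sigma(X,D),a]\|_{\calI_r}
\le C\|\nabla a\|_{L^\infty}
\|\sigma\|_{M^{(p,p),(q_1,q_2)}_{(s_1,s_2+1),(\alpha_1,\alpha_2)}}
\]
holds for all Lipschitz functions $a$ and all $\sigma$ in this space if and only
if $p\le r$ and both $(\alpha_1,q_1,s_1)$ and $(\alpha_2,q_2,s_2)$ are
admissible.
\end{thm}

Thus the order $\alpha n+1$ in both results can be lowered to $\alpha n/2+1$,
and no further.

We estimate each operator $\sigma_{Q,Q'}(X,D)$ in $\calI_p$, and then add these
operators using only how far they move functions in space and in frequency.
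The second step is an operator analogue of the embeddings of
$\alpha$-modulation spaces into Lebesgue spaces, for which see Kato \cite{Kato}.
For $q>2$ it is an endpoint inequality of Hardy-Littlewood type with operator
coefficients (compare Dom\'{\i}nguez-Veraar \cite{DV}), and its key is the decay
estimate in Lemma \ref{3.4}.
Section \ref{section3} contains the positive part of Theorem \ref{1.1} and
Theorem \ref{1.2}, Section \ref{section4} the counterexamples, and Section
\ref{section5} the proof of Theorem \ref{1.3}.

\section{Preliminaries}\label{section2}
We use $\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
\[
\sigma(X,D)f(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi .
\]
The spectrum of a distribution is the support of its Fourier transform.
Constants implied by $\lesssim$ and $\asymp$ depend only on $n$, the exponents
and fixed auxiliary functions.

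Fix even functions $\varphi_0,\varphi,\psi\in C_c^\infty(\R^n)$ supported in
$\{|y|\le2\}$, $\{1/2\le|y|\le2\}$ and $[-1,1]^n$, respectively, such that
$\sum_{j\ge0}\varphi_j=1$ and $\sum_{m\in\Z^n}\psi(\cdot-m)=1$, where
$\varphi_j=\varphi(2^{-j}\cdot)$ for $j\ge1$.
Given $0\le\alpha\le1$, let $\calQ_j$ consist of the cubes
$Q=2^{\alpha j}(m+[-1,1]^n)$, $m\in\Z^n$, for which
\[
\psi_Q(y)=\varphi_j(y)\,\psi(2^{-\alpha j}y-m)
\]
is not identically zero. Let $\calQ$ be the disjoint union of the $\calQ_j$.
Then
\[
\sharp\calQ_j\lesssim N_j:=2^{(1-\alpha)nj},\qquad
|\partial^\beta\psi_Q|\lesssim2^{-\alpha j|\beta|},\qquad \sum_Q\psi_Q=1 .
\]
The set $Q^*=\supp\psi_Q+\{|y|\le1/4\}$ satisfies $(-Q)^*=-Q^*$ and
\begin{equation}\label{star}
Q^*\subset2^{\alpha j}(m+[-2,2]^n)\cap\{|y|\le2^{j+2}\},\qquad
Q^*\subset\{|y|\ge2^{j-2}\}\ \text{ if $j\ge1$}.
\end{equation}
Each $Q^*$ meets boundedly many of the others.

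Let $\calQ,N_j$ correspond to $\alpha_1$ and $\calQ',N_k'$ to $\alpha_2$.
When $Q$ and $Q'$ appear in a formula, $j$ and $k$ denote the indices with
$Q\in\calQ_j$ and $Q'\in\calQ'_k$. We put
$\sigma_{Q,Q'}=\psi_Q(D_x)\psi_{Q'}(D_\xi)\sigma$ and
\[
\|\sigma\|_{M^{(p,p),(q_1,q_2)}_{(s_1,s_2),(\alpha_1,\alpha_2)}}
=\Big\|\,\big\|2^{js_1+ks_2}\|\sigma_{Q,Q'}\|_{L^p(\R^{2n})}
\big\|_{\ell^{q_1}(\calQ)}\Big\|_{\ell^{q_2}(\calQ')} .
\]
We abbreviate this by $\|\sigma\|_{(s_1,s_2)}$.
The family $\{\psi_Q\}$ is a bounded admissible partition of unity for the
$\alpha$-covering formed by the $c2^{\alpha j}$-neighborhoods of the supports,
with $c$ small. Since the choice of covering and partition is immaterial
\cite{BN}, we recover the spaces of \cite{KST1,KST2}.

We need the following multiplier estimate (\cite[Section 1.5]{Triebel} and an
affine change of variables). If the spectrum of $F$ lies in a product of two
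cubes of sides $\lambda_1,\lambda_2$, and
$|\partial_\eta^\beta\partial_y^\gamma b(\eta,y)|
\lesssim\lambda_1^{-|\beta|}\lambda_2^{-|\gamma|}$ for all $\beta,\gamma$, then
\begin{equation}\label{mult}
\|b(D_x,D_\xi)F\|_{L^p}\lesssim\|F\|_{L^p},\qquad 0<p\le\infty .
\end{equation}

We write $\|T\|_p$ for the quasi-norm of $\calI_p$, and refer to \cite{Simon}
for these classes. We use H\"older's inequality, complex interpolation, the
subadditivity of $\|\cdot\|_p^{\min\{1,p\}}$ and the identity
$\|\sigma(X,D)\|_2=(2\pi)^{-n/2}\|\sigma\|_{L^2}$. We also use the Fatou
property: if $\langle T_Kf,g\rangle\to\langle Tf,g\rangle$ for $f,g$ in a dense
subspace, then $\|T\|_p\le\liminf\|T_K\|_p$.
If the $P_i$ are mutually orthogonal projections and $2\le p\le\infty$, then
\begin{equation}\label{row}
\big\|(\|P_iT\|_p)_i\big\|_{\ell^p}\le\|T\|_p,\qquad
\Big\|\sum_iP_iT_i\Big\|_p\le\Big(\sum_i\|T_i\|_p^2\Big)^{1/2},
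\end{equation}
and likewise with $P_i$ on the right. The first inequality follows by
interpolation between $p=2$ and $p=\infty$. The second is the triangle
inequality in $\calI_{p/2}$ for $\sum T_i^*P_iT_i$.

For a closed set $E$, we write $\dis T\subset E$ if the distribution kernel of
$T$ is supported in $\{(x,y):y-x\in E\}$. Put $\widetilde T=\calF^{-1}T\calF$,
which is unitarily equivalent to $T$. For $T=\sigma(X,D)$, the kernels of $T$
and $\widetilde T$ are $(2\pi)^{-n}\calF_2\sigma(x,y-x)$ and
$(2\pi)^{-n}\calF_1\sigma(y-x,-y)$, where $\calF_1,\calF_2$ are the partial
Fourier transforms. Hence
\begin{equation}\label{dis}
\supp\widehat\sigma\subset E\times E'
\quad\Longrightarrow\quad
\dis\widetilde T\subset E,\quad \dis T\subset E' .
\end{equation}
A family $\{T_Q\}_{Q\in\calQ}$ of bounded operators is \emph{adapted} if only
finitely many are nonzero and $\dis T_Q\subset Q^*$ for all $Q$.
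In that case $\{T_{-Q}^*\}$ is adapted too.
We denote multiplication by the indicator function of $I$ by $\one_I$.

\begin{lem}\label{2.1}
Let $2\le p\le\infty$, let $I$ run over a grid of cubes of side $\lambda$, and
let $T$ be bounded with $\dis T\subset\{|y|\lesssim\lambda\}$. Then $T$ is a sum
of boundedly many operators $T^{(m)}=\sum_I\one_{I+\lambda m}T\one_I$,
$m\in\Z^n$. Moreover $\|T^{(m)}\|_p\le\|T\|_p$, and
\[
\|T\|_p\lesssim\big\|(\|\one_IT\|_p)_I\big\|_{\ell^p},\qquad
\|T\|_p\lesssim\big\|(\|T\one_I\|_p)_I\big\|_{\ell^p}.
\]
\end{lem}
\begin{proof}
We have $T^{(m)}=0$ unless $|m|\lesssim1$. Each $T^{(m)}$ is an orthogonal
direct sum, so $\|T^{(m)}\|_p$ is the $\ell^p$-norm of the numbers
$\|\one_{I+\lambda m}T\one_I\|_p$. The assertions follow from this and
\eqref{row}.
\end{proof}

\section{Schatten estimates and $\alpha$-modulation spaces}\label{section3}
This section proves the ``if'' part of Theorem \ref{1.1} and Theorem \ref{1.2}.
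We begin with a single piece of the symbol. The cases $p=\infty$ and $p=1$ of
\eqref{block} go back to \cite{Sugimoto,KST1} and \cite{KST2}, and
\eqref{local} is a variant, with large boxes, of Boulkhemair's estimate
\cite{Boulkhemair}.

\begin{lem}\label{3.1}
Let $\supp\widehat\sigma\subset Q\times Q'$, where $Q,Q'$ are cubes of sides
$\lambda_1,\lambda_2\ge1$. Then
\begin{equation}\label{block}
\|\sigma(X,D)\|_p\lesssim(\lambda_1\lambda_2)^{n|1/p-1/2|}\|\sigma\|_{L^p},
\qquad 0<p\le\infty .
\end{equation}
If $2\le p\le\infty$ and $B$ runs over the boxes
$\lambda_2(m+[0,1)^n)\times\lambda_1(m'+[0,1)^n)$, $m,m'\in\Z^n$, then
\begin{equation}\label{local}
\|\sigma(X,D)\|_p\lesssim\big\|(\|\sigma\|_{L^2(B)})_B\big\|_{\ell^p}.
\end{equation}
\end{lem}
\begin{proof}
Modulating $\sigma$, or replacing it by $\sigma(tx,\xi/t)$, does not change the
singular values. So we may assume that both cubes are centered at the origin
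and have side $\lambda=(\lambda_1\lambda_2)^{1/2}$. Multiply $\sigma$ by
$\Phi(\epsilon\,\cdot)$, where $\widehat\Phi\in C_c^\infty$ and $\Phi(0)=1$.
By the Fatou property, it then suffices to treat $\sigma\in\calS$ with spectrum
in $[-\lambda,\lambda]^{2n}$. Put $T=\sigma(X,D)$.

Let $p\ge2$. Take $\chi\in\calS(\R^n)$ with $|\chi|\ge1$ on $[0,1]^n$ and
spectrum in the unit ball. For $I=\lambda(m+[0,1)^n)$ put
$\chi_I(x)=\chi(x/\lambda-m)$. By Lemma \ref{2.1},
$\|T\|_p\lesssim\|(\|\chi_IT\|_p)_I\|_{\ell^p}$.
The symbol $\chi_I(x)\sigma(x,\xi)$ has spectrum in $[-2\lambda,2\lambda]^{2n}$.
So \eqref{dis} and Lemma \ref{2.1}, applied on the Fourier side, give
\[
\|T\|_p\lesssim\big\|(\|\chi_IT\one_J(D)\|_p)_{I,J}\big\|_{\ell^p},
\]
where $J$ runs over the same grid as $I$. Since $p\ge2$,
\[
\|\chi_IT\one_J(D)\|_p\le\|\chi_IT\one_J(D)\|_2
\lesssim\sum_{I'}\sup_{I'}|\chi_I|\,\|\sigma\|_{L^2(I'\times J)} .
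\]
Young's inequality gives \eqref{local}, and H\"older's inequality on each box
then gives \eqref{block}.

Let $p<2$. Take $\widehat\Theta\in C_c^\infty((-\pi,\pi)^{2n})$ equal to $1$ on
$[-1,1]^{2n}$. The sampling theorem and the Plancherel-P\'olya inequality
\cite[Section 1.3.3]{Triebel} give
\[
\sigma(z)=\sum_{m\in\Z^{2n}}c_m\Theta(\lambda z-m),\qquad
c_m=\sigma(m/\lambda),\qquad
\|c\|_{\ell^p}\lesssim\lambda^{2n/p}\|\sigma\|_{L^p}.
\]
The operator with symbol $\Theta(\lambda z-m)$ has the same singular values as
the integral operator with kernel
$(2\pi)^{-n/2}\lambda^{-n}e^{ix\cdot\xi/\lambda^2}\Theta(x,\xi)$.
The functions $e^{ix\cdot\xi/\lambda^2}\Theta(x,\xi)$, $\lambda\ge1$, are
bounded in $\calS$. By Hermite expansion, their integral operators are bounded
in every $\calI_p$. Hence the map sending an arbitrary sequence $c$ to the
operator with symbol $\sum c_m\Theta(\lambda z-m)$ has norm
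$\lesssim\lambda^{-n}$ from $\ell^p$ to $\calI_p$ when $p\le1$.
The same holds for $p=2$ by the Hilbert-Schmidt identity, and for $1<p<2$ by
interpolation. This proves \eqref{block}.
\end{proof}

The next two lemmas are operator forms of the Hausdorff-Young and
Littlewood-Paley inequalities. The second is in substance a consequence of
Bourgain's vector-valued theory \cite{Bourgain}; we give a direct martingale
proof in the spirit of \cite{RX}.

\begin{lem}\label{3.2}
Let $0<p\le\infty$ and $v=\min\{p,p'\}$. Every adapted family satisfies
$\|\sum_QT_Q\|_p\lesssim\|(\|T_Q\|_p)_Q\|_{\ell^v}$.
\end{lem}
\begin{proof}
For $p\le1$ and $p=\infty$ this is subadditivity. Let $\gamma_Q$ be the sum of
those $\psi_P$ whose supports meet $Q^*$. Then $\gamma_Q=1$ near $Q^*$,
$\sum_Q|\gamma_Q|\lesssim1$ and $\|\calF^{-1}\gamma_Q\|_{L^1}\lesssim1$. The map
\[
\Gamma_QA=\int_{\R^n}\calF^{-1}\gamma_Q(\eta)\,e^{i\eta\cdot X}Ae^{-i\eta\cdot X}\,d\eta
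\]
multiplies the kernel of $A$ by $\gamma_Q(y-x)$, so $\Gamma_QT_Q=T_Q$.
The map $(A_Q)\mapsto\sum\Gamma_QA_Q$ is bounded from $\ell^1(\calI_1)$ to
$\calI_1$, from $\ell^2(\calI_2)$ to $\calI_2$, and from $\ell^1(\calI_\infty)$
to $\calI_\infty$. Interpolation gives the remaining cases.
\end{proof}

\begin{lem}\label{3.3}
Let $2\le p<\infty$ and $\dis A_k\subset\{2^{k-2}\le|y|\le2^{k+2}\}$ for
$1\le k\le K$. Then $\|\sum_kA_k\|_p\lesssim(\sum_k\|A_k\|_p^2)^{1/2}$.
\end{lem}
\begin{proof}
For $\omega\in\{0,1/3,2/3\}^n$ and $h\in\Z$, consider the shifted dyadic grid
$\calD_h^\omega=\{2^h(m+(-1)^h\omega+[0,1)^n):m\in\Z^n\}$.
For fixed $\omega$ these grids are nested, and
$E_hA=\sum_{I\in\calD_h^\omega}\one_IA\one_I$ is a contraction on $\calI_p$.
Since $2^{k+4}<2^{k+6}/3$, every ball of radius $2^{k+3}$ lies in a cube of
$\calD^\omega_{k+6}$ for some $\omega$. Partition $\R^n$ into Borel sets
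$F_k^\omega$ such that $\omega$ has this property for all balls centered in
$F_k^\omega$.

Fix $\omega$, put $d_k=\one_{F_k^\omega}A_k$, and choose an integer $L$ with
$\sqrt n\,2^{-L}<1/4$. Then $E_{k+6}d_k=d_k$ and $E_{k-L}d_k=0$.
It suffices to sum the $d_k$ over one residue class modulo $L+6$.
The sum $S$ of the terms preceding $d_k$ then satisfies $E_{k-L}(S-d_k)=S$, so
$\|S-d_k\|_p\ge\|S\|_p$. The inequality of Ball-Carlen-Lieb \cite{BCL} gives
\[
\|S+d_k\|_p^2+\|S-d_k\|_p^2\le2\|S\|_p^2+2(p-1)\|d_k\|_p^2 .
\]
Therefore $\|S+d_k\|_p^2\le\|S\|_p^2+2(p-1)\|A_k\|_p^2$, and induction finishes
the proof.
\end{proof}

The next lemma is where the conditions $\alpha<1$ and $2<p<\infty$ enter.

\begin{lem}\label{3.4}
Let $2<p<\infty$ and $0\le\alpha<1$. For an adapted family put
\[
A_k=\sum_{Q\in\calQ_k}T_Q,\qquad
b_k=N_k^{1/2-1/p}\Big(\sum_{Q\in\calQ_k}\|T_Q\|_p^2\Big)^{1/2}.
\]
Then $\|A_k\|_p\lesssim b_k$. Moreover, if $0\le l\le k$ and
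$\dis S\subset\{|y|\le2^{l+2}\}$, then
\begin{equation}\label{decay}
\|SA_k\|_{p/2}\lesssim2^{-\epsilon(k-l)}\|S\|_p\,b_k,\qquad
\epsilon=\frac{(1-\alpha)n}{p-1}\Big(\frac12-\frac1p\Big)>0 .
\end{equation}
\end{lem}
\begin{proof}
Let $\calD_h$ be the standard dyadic grid of side $2^h$, and put
\[
\rho_h(A)=\Big(\sum_{I\in\calD_h}\|\one_IA\|_p^p\Big)^{1/p},\qquad
h_0=\lfloor\alpha k\rfloor .
\]
Let $I\in\calD_{h_0}$ and $Q=2^{\alpha k}(m+[-1,1]^n)\in\calQ_k$.
By \eqref{star}, $\one_IT_Q=\one_IT_Q\one_{G_Q}$ with
$G_Q=I+2^{\alpha k}(m+[-3,3]^n)$. The sets $G_Q$ split into boundedly many
families of disjoint sets. Hence \eqref{row} gives
$\|\one_IA_k\|_p\lesssim(\sum_Q\|\one_IT_Q\|_p^2)^{1/2}$.
By Minkowski's inequality and \eqref{row} again,
\[
\rho_{h_0}(A_k)\lesssim\Big(\sum_{Q\in\calQ_k}\rho_{h_0}(T_Q)^2\Big)^{1/2}
\le N_k^{1/p-1/2}b_k .
\]
For $h\ge h_0$, a cube of $\calD_h$ consists of $2^{n(h-h_0)}$ cubes of
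$\calD_{h_0}$. So \eqref{row} and H\"older's inequality give
$\rho_h\le2^{n(h-h_0)(1/2-1/p)}\rho_{h_0}$. Since $N_k\asymp2^{n(k-h_0)}$, we
obtain
\begin{equation}\label{rho}
\rho_h(A_k)\lesssim2^{-n(k-h)(1/2-1/p)}b_k,\qquad h_0\le h\le k .
\end{equation}
The case $h=k$ and Lemma \ref{2.1} give $\|A_k\|_p\lesssim b_k$.

Now take $h=\max\{l,h_0\}$, so that $k-h\ge(1-\alpha)(k-l)$.
By Lemma \ref{2.1} we may replace $S$ by one of the operators $S^{(m)}$ formed
with the grid $\calD_h$. Then $P=|S|$ commutes with $\one_I$ for all
$I\in\calD_h$, and $\|SA_k\|_{p/2}=\|PA_k\|_{p/2}$. H\"older's inequality, first
for operators and then for sums, gives
\[
\|P^{p-1}A_k\|_1\le\sum_{I\in\calD_h}\|\one_IP\|_p^{p-1}\|\one_IA_k\|_p
\le\|P\|_p^{p-1}\rho_h(A_k).
\]
Consider the analytic family $P^{(p-1)z}A_k$, $0\le\operatorname{Re}z\le1$, with
powers taken on the support of $P$. Its $\calI_p$-norm on
$\operatorname{Re}z=0$ is at most $\|A_k\|_p$, and its $\calI_1$-norm on
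$\operatorname{Re}z=1$ is at most $\|P^{p-1}A_k\|_1$.
For $\theta=1/(p-1)$ we have $\theta+(1-\theta)/p=2/p$, so interpolation yields
\[
\|PA_k\|_{p/2}\le\|P^{p-1}A_k\|_1^\theta\|A_k\|_p^{1-\theta}
\le\|S\|_p\,\rho_h(A_k)^\theta\|A_k\|_p^{1-\theta}.
\]
Together with \eqref{rho}, this is \eqref{decay}.
\end{proof}

We also need a Cotlar-Stein lemma in $\calI_r$. Results of this kind are due to
Carbery \cite{Carbery}, and the passage to absolute values used below is a known
approach to the case $r=\infty$.

\begin{lem}\label{3.5}
Let $2\le r\le\infty$, and let $A_\mu$, $\mu\in\Z^d$, be bounded operators of
which finitely many are nonzero. Suppose that $\gamma,b\ge0$ and
\[
\max\{\|A_\mu^*A_\nu\|_{r/2},\|A_\mu A_\nu^*\|_{r/2}\}
\le\gamma(\mu-\nu)^2b_\mu b_\nu .
\]
Then $\|\sum_\mu A_\mu\|_r\le\|\gamma\|_{\ell^1}\|b\|_{\ell^r}$.
\end{lem}
\begin{proof}
Let $P_\mu=|A_\mu|$, and let $V$ and $W$ be the columns with entries
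$P_\mu^{1/2}$ and $|A_\mu^*|^{1/2}$. The polar decomposition gives
$A_\mu=|A_\mu^*|^{1/2}U_\mu P_\mu^{1/2}$ with $\|U_\mu\|\le1$. Thus
$\sum A_\mu=W^*\operatorname{diag}(U_\mu)V$, and
\[
\Big\|\sum_\mu A_\mu\Big\|_r\le\|W\|_{2r}\|V\|_{2r}
=\|WW^*\|_r^{1/2}\|VV^*\|_r^{1/2}.
\]
The entries of $VV^*$ satisfy
\[
\|P_\mu^{1/2}P_\nu^{1/2}\|_r^2=\|P_\nu^{1/2}P_\mu P_\nu^{1/2}\|_{r/2}
\le\|P_\mu P_\nu\|_{r/2}=\|A_\mu A_\nu^*\|_{r/2}.
\]
Here we used that the positive operator $P_\nu^{1/2}P_\mu P_\nu^{1/2}$ has the
same nonzero spectrum as $P_\mu P_\nu$, together with Weyl's inequality (the
spectral radius bound if $r=\infty$). Summing over the diagonals of $VV^*$, we
get
\[
\|VV^*\|_r\le\sum_\kappa\gamma(\kappa)
\big\|(b_\mu^{1/2}b_{\mu-\kappa}^{1/2})_\mu\big\|_{\ell^r}
\le\|\gamma\|_{\ell^1}\|b\|_{\ell^r}.
\]
The same bound holds for $WW^*$.
\end{proof}

\begin{prop}\label{3.6}
Let $0<p\le r\le\infty$, let $(\alpha_i,q_i,s_i)$ be admissible for $i=1,2$, and
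put $t_i=s_i-\alpha_in|1/p-1/2|$. Let $T_{Q,Q'}\in\calI_p$, finitely many of
them nonzero, satisfy $\dis\widetilde T_{Q,Q'}\subset Q^*$ and
$\dis T_{Q,Q'}\subset(Q')^*$. Then
\[
\Big\|\sum_{Q,Q'}T_{Q,Q'}\Big\|_r\lesssim
\Big\|\,\big\|2^{jt_1+kt_2}\|T_{Q,Q'}\|_p\big\|_{\ell^{q_1}(\calQ)}
\Big\|_{\ell^{q_2}(\calQ')} .
\]
\end{prop}
\begin{proof}
Consider first one admissible triple $(\alpha,q,s)$, with the corresponding $t$.
If $s>s^*(\alpha,q)$ or $q\le u$, then H\"older's inequality on each $\calQ_j$
gives $\|c\|_{\ell^u}\lesssim\|(2^{jt}c_Q)_Q\|_{\ell^q}$, and we may replace
$(q,t)$ by $(u,0)$. So we may assume for both triples that
\[
u\le q\le q^*(\alpha),\qquad 2^{jt}=N_j^{1/u-1/q}.
\]
If $q>u$, then necessarily $2<p<\infty$ and $u=p'$.
If $q>2$, then in addition $\alpha<1$ and $q\le r$.

Put $p_0=p$ if $p\ge2$, and $p_0=\min\{2,r\}$ if $p<2$. Then $p\le p_0\le r$ and
$u=\min\{p_0,p_0'\}$. We claim that every adapted family satisfies
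\begin{align}
\Big\|\sum_QT_Q\Big\|_{p_0}&\lesssim\big\|(2^{jt}\|T_Q\|_{p_0})_Q\big\|_{\ell^q}
&&\text{if $q\le2$},\label{O}\\
\Big\|\sum_QT_Q\Big\|_r&\lesssim\big\|(2^{jt}\|T_Q\|_p)_Q\big\|_{\ell^q}
&&\text{if $q>2$}.\label{E}
\end{align}
For $q=u$, \eqref{O} is Lemma \ref{3.2}. For $u<q\le2$, Lemma \ref{3.2} and
H\"older's inequality bound the norm of $A_j=\sum_{Q\in\calQ_j}T_Q$ by
$2^{jt}\|(\|T_Q\|_p)\|_{\ell^q(\calQ_j)}$, and Lemma \ref{3.3} gives \eqref{O}.
For $q>2$, apply Lemma \ref{3.4} to $\{T_Q\}$ and $\{T_{-Q}^*\}$. It gives
\[
\|A_l^*A_j\|_{p/2}+\|A_lA_j^*\|_{p/2}\lesssim2^{-\epsilon|j-l|}b_jb_l .
\]
As $p\le r$, Lemma \ref{3.5} yields $\|\sum A_j\|_r\lesssim\|b\|_{\ell^r}$.
Since $2^{jt}=N_j^{1/2-1/p}N_j^{1/2-1/q}$, we have
$b_j\lesssim2^{jt}\|(\|T_Q\|_p)\|_{\ell^q(\calQ_j)}$, and \eqref{E} follows from
$q\le r$.

We return to two parameters. If $q_1\le2$, apply \eqref{O} or \eqref{E} to the
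family $\{\sum_QT_{Q,Q'}\}_{Q'}$, and then apply \eqref{O} to each family
$\{\widetilde T_{Q,Q'}\}_Q$. If $q_2\le2<q_1$, do the same with the roles
reversed, and interchange the two norms by Minkowski's inequality.

It remains to treat $q_1,q_2>2$. Put
\[
A_{jk}=\sum_{Q\in\calQ_j,\,Q'\in\calQ'_k}T_{Q,Q'},\qquad
b_{jk}=(N_jN_k')^{1/2-1/p}
\Big(\sum_{Q\in\calQ_j,\,Q'\in\calQ'_k}\|T_{Q,Q'}\|_p^2\Big)^{1/2}.
\]
The first assertion of Lemma \ref{3.4}, on the Fourier side, gives
\[
\Big\|\sum_{Q\in\calQ_j}T_{Q,Q'}\Big\|_p
\lesssim N_j^{1/2-1/p}\Big(\sum_{Q\in\calQ_j}\|T_{Q,Q'}\|_p^2\Big)^{1/2}.
\]
Apply Lemma \ref{3.4} to these sums, indexed by $Q'$. We get
$\|A_{jk}\|_p\lesssim b_{jk}$ and, for some $\epsilon>0$,
\[
\|A_{j'k'}^*A_{jk}\|_{p/2}\lesssim2^{-\epsilon|k-k'|}b_{jk}b_{j'k'}
\]
(take the adjoint of the product if $k'>k$). By symmetry the same holds with
$|j-j'|$, and hence with $(|j-j'|+|k-k'|)/2$, in place of $|k-k'|$.
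The same argument applies to $A_{j'k'}A_{jk}^*$. So Lemma \ref{3.5} gives
$\|\sum A_{jk}\|_r\lesssim\|b\|_{\ell^r}$.

Finally let $c_{Q,Q'}=2^{jt_1+kt_2}\|T_{Q,Q'}\|_p$. By H\"older's inequality in
$Q$,
\[
b_{jk}\lesssim(N_k')^{1/q_2-1/2}
\Big\|\,\|c_{Q,Q'}\|_{\ell^{q_1}(\calQ_j)}\Big\|_{\ell^2(\calQ'_k)} .
\]
Minkowski's inequality ($q_1>2$) and H\"older's inequality in $Q'$ then give
\[
\|(b_{jk})_j\|_{\ell^{q_1}}\lesssim
\Big\|\,\|c_{Q,Q'}\|_{\ell^{q_1}(\calQ)}\Big\|_{\ell^{q_2}(\calQ'_k)} .
\]
Since $q_1,q_2\le r$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{1.1}, and of Theorem \ref{1.2}]
Put $T_{Q,Q'}=\sigma_{Q,Q'}(X,D)$. By \eqref{block},
\begin{equation}\label{pieces}
2^{jt_1+kt_2}\|T_{Q,Q'}\|_p\lesssim2^{js_1+ks_2}\|\sigma_{Q,Q'}\|_{L^p}.
\end{equation}
By \eqref{dis} and Proposition \ref{3.6}, the operators
$T_K=\sum_{j,k\le K}T_{Q,Q'}$ satisfy $\|T_K\|_r\lesssim\|\sigma\|_{(s_1,s_2)}$.
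Their symbols tend to $\sigma$ in $\calS'$, so the Fatou property gives
\eqref{main}. For Theorem \ref{1.2}, estimate $\|T_K\|_\infty$ by the triangle
inequality and \eqref{local} with $p=\infty$, and pass to the limit in the same
way.
\end{proof}

\section{Optimality of the exponents}\label{section4}
This section proves the ``only if'' part of Theorem \ref{1.1}. We use
\eqref{main} only for symbols with $\widehat\sigma\in C_c^\infty$.

\begin{lem}\label{4.1}
Let $\sigma_1,\dots,\sigma_K\in\calS(\R^{2n})$, $0\ne e\in\R^n$ and
$\sigma^R(x,\xi)=\sum_{i=1}^K\sigma_i(x-iRe,\xi)$. Then
\[
\liminf_{R\to\infty}\|\sigma^R(X,D)\|_r
\ge\big\|(\|\sigma_i(X,D)\|_\infty)_i\big\|_{\ell^r}.
\]
\end{lem}
\begin{proof}
The operators $T_i=\sigma_i(X,D)$ are compact. Choose unit vectors with
$\langle T_if_i,g_i\rangle=\|T_i\|_\infty$, and let $f_i^R,g_i^R$ be their
translates by $iRe$. Translations tend weakly to zero at infinity. Hence both
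systems are asymptotically orthonormal, and the matrix
$(\langle\sigma^R(X,D)f_i^R,g_l^R\rangle)_{i,l}$ tends to
$\operatorname{diag}(\|T_i\|_\infty)$. The lemma follows.
\end{proof}

Let $\Omega=[-\pi,\pi]^n$. Fix $\chi\in\calS(\R^n)$ with $|\chi|\ge1$ on
$\Omega$ and spectrum in the unit ball. Fix also $\vartheta$ with
$\widehat\vartheta\in C_c^\infty$ and $\vartheta(\nu)=\delta_{0\nu}$ for
$\nu\in\Z^n$. For a finitely supported matrix $A=(A_{\mu\nu})_{\mu,\nu\in\Z^n}$,
let $\|A\|$ be its operator norm on $\ell^2$, and put
\begin{gather*}
\sigma_A(x,\xi)=\chi(x)\sum_{\mu,\nu}A_{\mu\nu}e^{i(\mu-\nu)\cdot x}\vartheta(\xi-\nu),
\\
[A]_p=\Big\|\Big(\big\|\textstyle\sum_\mu A_{\mu\nu}e^{i\mu\cdot x}
\big\|_{L^p(\Omega)}\Big)_\nu\Big\|_{\ell^p}.
\end{gather*}

\begin{lem}\label{4.2}
We have $\|A\|\lesssim\|\sigma_A(X,D)\|_\infty$ and
$\|\sigma_A\|_{L^p}\lesssim[A]_p$ for $0<p\le\infty$.
\end{lem}
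\begin{proof}
The kernel of $\sigma_A(X,D)$ is smooth and vanishes for $|x-y|>C_0$, with $C_0$
independent of $A$. The operator sends a trigonometric polynomial
$f=\sum c_\nu e^{i\nu\cdot x}$ to $\chi(x)\sum(Ac)_\mu e^{i\mu\cdot x}$.
Cutting $f$ off outside the $C_0$-neighborhood of $\Omega$ does not change the
result on $\Omega$, so Parseval's identity gives the first estimate.
The second follows from
$\|\sum c_\nu\vartheta(\cdot-\nu)\|_{L^p}\lesssim\|c\|_{\ell^p}$ and from
$\|\chi h\|_{L^p}\lesssim\|h\|_{L^p(\Omega)}$ for periodic $h$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{1.1}]
Assume \eqref{main}. In Lemma \ref{4.1}, take all $\sigma_i$ equal to one
nonzero symbol with compact spectrum. By \eqref{mult},
$\|\sigma^R\|_{(s_1,s_2)}\lesssim\|\sigma^R\|_{L^p}$, and the right-hand side
tends to $K^{1/p}\|\sigma_1\|_{L^p}$. Thus $K^{1/r}\lesssim K^{1/p}$, that is,
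$p\le r$.

We show that $(\alpha,q,s)=(\alpha_1,q_1,s_1)$ is admissible. The second triple
is treated by interchanging $x$ and $\xi$ in the symbols below. This transposes
the kernel $e^{ix\cdot\xi}\sigma(x,\xi)$ and so preserves singular values.
The order of the two summations plays no role, because in one of them only
boundedly many cubes occur.

Put $t=s-\alpha n|1/p-1/2|$. Let $\calJ_j$ be the family of half-open dyadic
cubes of side $L_j=2^{\lfloor\alpha j\rfloor}$ in $[2^j,2^{j+1})^n$, so that
$\sharp\calJ_j\asymp N_j$. Below, $J$ runs over $\bigcup_{j\ge0}\calJ_j$, and
$j$ is its index. Let $A^J$ be the part of a matrix $A$ where $\mu-\nu\in J$.
We consider only matrices with $A=\sum_JA^J$.

The spectrum of $\sigma_{A^J}$ lies in the product of the unit neighborhood of
$J$ and a fixed ball. It meets boundedly many of the sets
$\supp\psi_Q\times\supp\psi_{Q'}$, and each of these sets meets boundedly many
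such products. Translations change neither spectra nor $L^p$-norms. Hence
\eqref{main}, \eqref{mult} and Lemmas \ref{4.1} and \ref{4.2} give
\begin{equation}\label{test}
\big\|(\|A_i\|)_{i\le K}\big\|_{\ell^r}
\lesssim\big\|(2^{js}[A_i^J]_p)_{i,J}\big\|_{\ell^q}
\end{equation}
whenever, for each $J$, at most one of $A_1^J,\dots,A_K^J$ is nonzero.

We also note that, for $0<v<\infty$, the inequality
\begin{equation}\label{emb}
\|c\|_{\ell^v}\lesssim\|(2^{jt}c_J)_J\|_{\ell^q}
\qquad\text{for all finite sequences $c\ge0$}
\end{equation}
implies $t\ge0$, and implies $t>(1-\alpha)n(1/v-1/q)$ if $q>v$. To see this,
test it with a single $J$, and with $c_J=2^{-jt}N_j^{-1/q}$ for all $j\le K$.

\emph{The case $p\le2$.}
Take $w\in C_c^\infty((-1/2,1/2)^n)$ with $w(0)=1$. Let $m_J$ be the center of
$J$, or its only lattice point if $L_j=1$. Put
\[
A^J_{\mu\nu}=c_J\,\delta_{\nu0}\,L_j^{-n/2}\,w((\mu-m_J)/L_j).
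\]
Then $\|A^J\|\asymp c_J$ and $\|\sum_JA^J\|\asymp\|c\|_{\ell^2}$.
Poisson's formula gives
$|\sum_\mu w(\mu/L)e^{i\mu\cdot x}|\lesssim L^n(1+L|x|)^{-N}$ on $\Omega$ for
every $N$, so $2^{js}[A^J]_p\lesssim2^{jt}c_J$.
Apply \eqref{test} to the single matrix $\sum_JA^J$ if $r\ge2$, and to the
family $\{A^J\}$ if $r<2$. We obtain \eqref{emb} with
$v=\min\{2,r\}=u=q^*(\alpha)$, so the triple is admissible.

\emph{The case $p>2$.}
The Rudin-Shapiro signs \cite{Rudin} satisfy
$|\sum_{m\in I}\varepsilon_me^{imx}|\lesssim|I|^{1/2}$ for every dyadic interval
$I$ of nonnegative integers. The same then holds for every interval, since an
interval is a disjoint union of dyadic ones with at most two of each length.
Put $\varepsilon_\mu=\varepsilon_{\mu_1}\cdots\varepsilon_{\mu_n}$.
Let $c_J\ge0$, and suppose that all $J$ with $c_J\ne0$ lie in $m+[0,H)^n$, where
$m\in\Z^n$ and $H$ is an integer. Define $A=\sum_JA^J$ by
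\[
A^J_{\mu\nu}=c_JL_j^{-n}\,\varepsilon_\mu\,\one_{[0,H)^n}(\nu)\,\one_J(\mu-\nu).
\]
Test $A$ with the vectors $\one_{[0,H)^n}(\nu)$ and
$\varepsilon_\mu\one_{m+[0,2H)^n}(\mu)$, and apply the Rudin-Shapiro bound to
each column. This gives
\begin{equation}\label{RS}
\|A\|\gtrsim\sum_Jc_J,\qquad
2^{js}[A^J]_p\lesssim2^{jt}c_J\,(H/L_j)^{n/p}.
\end{equation}
If $p=\infty$, then $H$ may be arbitrarily large, and \eqref{test} gives
\eqref{emb} with $v=1=u=q^*(\alpha)$. So the triple is admissible.

Let $2<p<\infty$ and fix $j$. If $q\le p'$, take $c_J=1$ for a single
$J\in\calJ_j$, and $H=L_j$. If $q>p'$, take $c_J=1/N_j$ for all $J\in\calJ_j$,
and $H=2^j$. In either case \eqref{RS} provides a matrix $A_j$, involving only
$\calJ_j$, with
\[
\|A_j\|\gtrsim1,\qquad
\big\|(2^{js}[A_j^J]_p)_J\big\|_{\ell^q}\lesssim2^{j(s-s^*(\alpha,q))}.
\]
Therefore \eqref{test} forces $s\ge s^*(\alpha,q)$. If $s=s^*(\alpha,q)$, then
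\eqref{test} applied to $A_1,\dots,A_K$ gives $K^{1/r}\lesssim K^{1/q}$, that
is, $q\le r$. This settles the case $\alpha<1$.

Finally let $\alpha=1$ and $s=n(1/2-1/p)$. Here $\calJ_j$ consists of the single
cube $J_j=[2^j,2^{j+1})^n$. The matrix
\[
A_{\mu\nu}=\delta_{\mu0}\sum_{j=1}^K2^{-jn/2}\one_{J_j}(-\nu)
\]
has $\|A\|=K^{1/2}$ and $2^{js}[A^{J_j}]_p\asymp1$ for $1\le j\le K$.
By \eqref{test}, $q\le2$.
\end{proof}

\section{Commutators with Lipschitz functions}\label{section5}
This section proves Theorem \ref{1.3}. For a bounded operator $T$, the
commutator $[T,a]f=T(af)-aTf$ is defined for $f\in\calS(\R^n)$.
As in \cite{KST1}, we separate the low frequencies of $a$. Fix $\phi$ with
$\widehat\phi\in C_c^\infty(\{|y|<1/4\})$ and $\int\phi=1$, and write
\begin{equation}\label{split}
a=a_0+a_1,\qquad a_0=\phi*a .
\end{equation}
Then $\|a_1\|_{L^\infty}\lesssim\|\nabla a\|_{L^\infty}$, and
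$\|\partial^\beta a_0\|_{L^\infty}\lesssim\|\nabla a\|_{L^\infty}$ for
$|\beta|\ge1$. The following estimate is of a type familiar for operators of
finite propagation.

\begin{lem}\label{5.1}
Let $0<p\le\infty$, $T\in\calI_p$ and $\dis T\subset\{|y|\le R\}$. Then
\[
\|[T,a]\|_p\lesssim R\,\|\nabla a\|_{L^\infty}\|T\|_p .
\]
\end{lem}
\begin{proof}
By dilation and homogeneity we may take $R=1$ and $\|\nabla a\|_{L^\infty}=1$.
The term $[T,a_1]$ clearly satisfies the bound.
Let $\gamma\in C_c^\infty((-\pi,\pi)^n)$ be equal to $1$ near the closed unit
ball, and expand
\[
\gamma(w)\big(a_0(x+w)-a_0(x)\big)=\sum_{m\in\Z^n}c_m(x)e^{im\cdot w},
\qquad w\in[-\pi,\pi]^n .
\]
The function $c_m$ and each of its derivatives are $O((1+|m|)^{-N})$ for every
$N$, uniformly in $x$. The kernel of $[T,a_0]$ is that of $T$ multiplied by
$a_0(y)-a_0(x)$. Hence
\[
[T,a_0]=\sum_{m\in\Z^n}c_m(X)\,e^{-im\cdot X}\,T\,e^{im\cdot X},
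\]
and the subadditivity of $\|\cdot\|_p^{\min\{1,p\}}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
Suppose that $p\le r$ and both triples are admissible. Let
$\|\nabla a\|_{L^\infty}\le1$ and $T=\sigma(X,D)$, and split $a$ as in
\eqref{split}. By Theorem \ref{1.1},
$\|[T,a_1]\|_r\lesssim\|T\|_r\lesssim\|\sigma\|_{(s_1,s_2+1)}$.

Let $T_{Q,Q'}$ and $T_K$ be as in Section \ref{section3}, and put
$C_{Q,Q'}=[T_{Q,Q'},a_0]$. Multiplication by $a_0$ does not enlarge supports,
and it enlarges spectra by at most $1/4$. Therefore
$\dis C_{Q,Q'}\subset(Q')^*$ and $\dis\widetilde C_{Q,Q'}\subset Q^*$.
Lemma \ref{5.1} gives $\|C_{Q,Q'}\|_p\lesssim2^k\|T_{Q,Q'}\|_p$.
By Proposition \ref{3.6} and \eqref{pieces},
\[
\|[T_K,a_0]\|_r\lesssim\|\sigma\|_{(s_1,s_2+1)}
\]
uniformly in $K$. Since
$\langle[T_K,a_0]f,g\rangle\to\langle[T,a_0]f,g\rangle$ for $f,g\in\calS$, the
Fatou property gives the required estimate.

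Conversely, assume the commutator estimate. Taking $a(x)=x_\nu$ and using
$[\sigma(X,D),x_\nu]=-i(\partial_{\xi_\nu}\sigma)(X,D)$, we get
\begin{equation}\label{der}
\|(\partial_{\xi_\nu}\sigma)(X,D)\|_r\lesssim\|\sigma\|_{(s_1,s_2+1)},
\qquad \sigma\in\calS,\quad 1\le\nu\le n .
\end{equation}
Let $\widehat\tau\in C_c^\infty(\R^{2n})$, and suppose first that
$\supp\widehat\tau\subset\R^n\times\{|y|\ge1\}$. Then
$\tau=\sum_\nu\partial_{\xi_\nu}\sigma_\nu$, where
$\sigma_\nu=b_\nu(D_\xi)\tau$ and $b_\nu(y)=-iy_\nu/|y|^2$.
Apply \eqref{mult} to $2^kb_\nu$, cut off smoothly to $|y|\asymp2^k$. It gives
$\|\sigma_\nu\|_{(s_1,s_2+1)}\lesssim\|\tau\|_{(s_1,s_2)}$, so \eqref{der}
implies \eqref{main} for $\tau$.

For general $\tau$, this applies to $(1-\varphi_0(D_\xi))\tau$ and to
$e^{3i\xi_1}\varphi_0(D_\xi)\tau$. Both have quasi-norm
$\lesssim\|\tau\|_{(s_1,s_2)}$ by \eqref{mult}, and the factor $e^{3i\xi_1}$ only
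composes the operator with a translation. Thus \eqref{main} holds whenever
$\widehat\tau\in C_c^\infty$. By Section \ref{section4}, $p\le r$ and both
triples are admissible.
\end{proof}

\appendix
\section{Comparison of the symbol classes}
Let $\alpha_1=\alpha_2=\alpha>0$ and $\lambda_i=16^{\alpha i}$. With $\phi$ as in
Section \ref{section5}, put
\[
\sigma=\sum_{l=1}^\infty\sigma_l,\qquad
\sigma_l(x,\xi)=l^{-2}\lambda_l^{n/2}\,e^{i16^lx_1}\,\phi(\lambda_lx)\,\phi(\xi).
\]
The spectrum of $\sigma_l$ meets boundedly many of the sets
$\supp\psi_Q\times\supp\psi_{Q'}$. These have $|j-4l|\le1$ and $k=0$, and they
meet the spectrum of no other term. Since $\|\sigma_l\|_{L^2}\asymp l^{-2}$, the
sum in Theorem \ref{1.2} is finite.

On the other hand, $\|\sigma_l\|_{L^\infty}\to\infty$. Hence $\sigma$ is
unbounded, and it belongs to none of the spaces in \eqref{KST}, whatever their
parameter. The uniformly local $L^2$-norm of $\sigma_l$ is $\asymp l^{-2}$, and
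$\sum_l\lambda_l^{n/2}l^{-2}=\infty$. So, for the given $\alpha$, the right-hand
side of \eqref{KST} remains infinite when $L^\infty$ is replaced by uniformly
local $L^2$.

\end{document}
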